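\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{questions}[proposition]{Questions}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\mathds{1}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
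\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\tM}{\widetilde{\mathrm{M}}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\ITPFI}{\mathrm{ITPFI}}
\newcommand{\Linf}{\mathsf{L}^{\!\infty}}
\newcommand{\Ltwo}{\mathsf{L}^{2}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator*{\barbigotimes}{\overline{\bigotimes}}

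\numberwithin{equation}{section}

\title[Injective factors and compact quantum groups]{Injective factors which do and do not arise from compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that not every injective factor of type $\mathrm{III}_0$ with separable predual is of the form $\mathsf{L}^{\!\infty}(\mathbb{G})$ for a compact quantum group $\mathbb{G}$. This answers a question of Krajczok and So{\l}tan. The obstruction is a recurrence property which holds for the flow of weights of every type $\mathrm{III}$ direct summand of every $\mathsf{L}^{\!\infty}(\mathbb{G})$. It fails for the shift flow of planar Brownian motion and for suitable flows built over any ergodic transformation of a non-atomic space. We also compute the Haar measure of the semifinite part of $\mathsf{L}^{\!\infty}(\mathbb{G})$ from the representation theory of $\mathbb{G}$.

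In the opposite direction we prove that every $\mathrm{ITPFI}_2$ factor of type $\mathrm{III}$ is isomorphic to $\mathsf{L}^{\!\infty}(\mathbb{G})$ for a continuum of pairwise non-isomorphic coamenable compact quantum groups. It follows that the Connes invariants $S$ and $T$ do not decide whether an injective factor of type $\mathrm{III}$ arises in this way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact quantum group $\GG$ gives rise to a von Neumann algebra $\Linf(\GG)$, and one would like to know which von Neumann algebras are obtained in this way. The injective factors with separable predual are the natural test case, because they are completely classified. Krajczok and So{\l}tan asked at the end of \cite[Section 5.2]{KS} whether all those of type $\III_0$ occur. In this paper we will show that they do not: a continuum of pairwise non-isomorphic injective factors of type $\III_0$ cannot even be direct summands of any $\Linf(\GG)$. On the other hand we will realize every type $\III$ factor which is an infinite tensor product of algebras of $2\times2$ matrices, i.e.~every $\ITPFI_2$ factor of type $\III$.

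Let us recall what is known. Factors of various types were obtained from non-compact locally compact quantum groups by Fima (\cite{Fima}). In the compact case the injective factor of type $\mathrm{II}_1$ comes from duals of amenable i.c.c.~groups, and the one of type $\mathrm{II}_\infty$ from the quantum groups $\HH_{\nu,q}$ of Krajczok and Wasilewski (\cite{KW}). Using infinite products of the latter, Krajczok and So{\l}tan obtained the injective factors of type $\III_\lambda$ for all $\lambda\in\left]0,1\right]$ and a one-parameter family of injective factors of type $\III_0$ (\cite[Corollary 4.4, Theorem 4.5]{KS}), each member of this family coming from at least countably many quantum groups (\cite[Remark 5.10]{KS}). They also excluded the factors of type $\mathrm{I}$ other than $\CC$ (\cite[Section 6]{KS}). Thus only type $\III_0$ remained undecided and, to our knowledge, no injective factor of this type had been ruled out.

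The other question of \cite{KS}, studied further in \cite{KSinv}, was recently settled by Krajczok (\cite{Krajczok}): a second countable compact quantum group with all scaling automorphisms inner is of Kac type. That paper is the closest to ours in technique. Its proof averages the matrix elements of one irreducible representation with the weights which we use below, and statements \eqref{tr1} and \eqref{tr2} of our Proposition \ref{propTransport} are counterparts, for the flow of weights, of the two identities obtained there for an operator implementing the scaling group. Averages of the adjoint action of this kind are also familiar from the theory of Poisson boundaries (\cite{INT}). Our positive result relies on the description of the flow of weights of an infinite tensor product due to Connes and Woods (\cite{CW}) and on the method of Poisson approximation, developed for $\ITPFI_2$ factors by Giordano and Skandalis (\cite{GS}) and by Berendschot and Vaes (\cite{BV}). The latter authors reached a parallel conclusion for crossed products by non-singular Bernoulli shifts: all $\ITPFI_2$ factors arise, but not all injective factors do. Their obstruction, infinite divisibility of the flow, is different from ours.

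The paper is organized as follows. Section \ref{sectFlow} collects what we need about the flow of weights. In Section \ref{sectReps} we show that an irreducible representation of $\GG$ moves a point of the flow space by a random time $b-a$. Here $b$ is independent of the initial point, $a$ is independent of the final point, and the orthogonality relations make $a$ and $b$ independent of each other. We then prove that on the type $\III$ part of $\Linf(\GG)$ this time can be made large, and deduce a formula for the Haar measure of the semifinite part (Corollary \ref{corSemifinite}).

Section \ref{sectNot} contains the main result, Theorem \ref{thmMain}. The order of magnitude of a difference of two independent random variables can usually be guessed from one of them. Consequently there are arbitrarily large $r$ for which a definite proportion of all points visit a given set at some time $t$ with $r\leq|t|\leq3r$. No assumption on $\GG$, such as coamenability or second countability, is needed. Flows which violate this conclusion are exhibited in Theorems \ref{thmBrown} and \ref{thmSpecial}.

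In Section \ref{sectYes} we prove that the type $\III$ factors produced by infinite products of the quantum groups $\HH_{\nu,q}$ are exactly the $\ITPFI_2$ factors of type $\III$ (Theorem \ref{thmITPFI}). We do not obtain a characterization of all injective factors of the form $\Linf(\GG)$, and we close that section with the questions which remain. Two probabilistic lemmas are proved in the Appendix (Section \ref{sectApp}).

\subsection{Notation and conventions}\hspace*{\fill}

Our reference for compact quantum groups is \cite[Chapter 1]{NT}. We write $\bh$ for the Haar measure of $\GG$, a faithful normal state on $\Linf(\GG)$, and $(\sigma_t)_{t\in\RR}$ for its modular group. For $\alpha\in\Irr\GG$ we fix a unitary representation $U^\alpha\in\alpha$ and an orthonormal basis in which the canonical positive operator $\rho_\alpha$ is diagonal, with eigenvalues $\rho_{\alpha,i}$. The quantum dimension is $d_\alpha=\Tr(\rho_\alpha)=\Tr(\rho_\alpha^{-1})$ and we put
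\[
c^\alpha_{i,j}=\log(\rho_{\alpha,i}\rho_{\alpha,j}),\qquad i,j\in\{1,\dotsc,\dim\alpha\}.
\]
The label $\alpha$ is dropped when only one representation is in play. The matrix elements $U^\alpha_{i,j}$ span a $\sigma$-weakly dense subspace of $\Linf(\GG)$, and by \cite[Theorem 1.4.3 and Section 1.7]{NT}
\begin{equation}\label{basic}
\sigma_t(U_{i,j})=\ee^{\ii tc_{i,j}}U_{i,j},\qquad
\bh(U_{i,j}x)=\ee^{c_{i,j}}\bh(xU_{i,j}),\qquad
\bh(U_{i,j}^*U_{i,j})=\tfrac{\rho_i^{-1}}{d}
\end{equation}
for all $t\in\RR$ and $x\in\Linf(\GG)$.

A von Neumann algebra is of type $\III$ if it has no non-zero semifinite direct summand. The injective factor of type $\mathrm{II}_1$ with separable predual is denoted by $\cR$. A \emph{flow} is a continuous action of $\RR$ on a commutative von Neumann algebra or, in the separable case, the corresponding non-singular action on a standard measure space. An ergodic flow is \emph{properly ergodic} if it is not concentrated on one orbit. Finally, $\dTV(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$ is the total variation distance of probability measures.

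\section{Factors and the flow of weights}\label{sectFlow}

We recall the construction of Connes and Takesaki (\cite{CT}, \cite[Chapters X and XII]{Takesaki2}). Let $\rM$ be a von Neumann algebra with a faithful normal state $\ph$, acting on the G.N.S.~Hilbert space $\sH_\ph$ with cyclic vector $\Omega$ and modular operator $\nabla$. Let $Q$ be the operator of multiplication by the variable on $\Ltwo(\RR)$. The \emph{core} $\tM=\rM\rtimes_{\sigma^\ph}\RR$ can be realized as the von Neumann algebra on $\sH_\ph\tens\Ltwo(\RR)$ generated by $\rM=\rM\tens\I$ and the unitaries
\[
\lambda_t=\nabla^{\ii t}\tens\ee^{\ii tQ}=\ee^{\ii tH},\qquad t\in\RR,
\]
where the last equality defines $H$. The elements $x\lambda_t$ with $x\in\rM$ span a $\sigma$-weakly dense subspace of $\tM$. The dual action is given by $\theta_s(x\lambda_t)=\ee^{-\ii st}x\lambda_t$ and its fixed point algebra is $\rM$. The formula
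\[
\sE(y)=\int_\RR\theta_s(y)\dd s,\qquad y\in\tM_+
\]
defines a faithful normal operator valued weight from $\tM$ to $\rM$. We let $\omega$ be the vector state of $\Omega\tens1_{[0,1]}$ on $\tM$, so that for $x\in\rM$ and a bounded Borel function $g$
\begin{equation}\label{omega}
\omega\bigl(x\,g(H)\bigr)=\ph(x)\int_0^1g(s)\dd s.
\end{equation}

The center of $\tM$ will be denoted by $\cZ$. The restriction of $\theta$ to $\cZ$ is the \emph{flow of weights} of $\rM$. Up to isomorphism it does not depend on $\ph$, and its fixed point algebra is the center of $\rM$. The construction respects direct sums, and for semifinite $\rP$ the core of $\rM\vtens\rP$ is $\tM\vtens\rP$ with the action $\theta\tens\mathrm{id}$. For factors with separable predual we will use the following facts:
\begin{itemize}
\item $\rM$ is of type $\III_0$ if and only if its flow of weights is properly ergodic, and then $\theta_s|_\cZ\neq\mathrm{id}$ for all $s\neq0$ (\cite{CT}),
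\item $T(\rM)$ is the group of eigenvalues of the flow of weights, i.e.~of those $t$ for which there is a non-zero $z\in\cZ$ with $\theta_s(z)=\ee^{\ii st}z$ for all $s$ (\cite{CT}),
\item every properly ergodic flow is the flow of weights of exactly one injective factor, up to isomorphism (\cite{Connes,Krieger}, see also \cite[Chapter XVIII]{Takesaki3}).
\end{itemize}

The next lemma is a standard description of semifiniteness in terms of the flow. We prove it in the form in which it will be applied, with no separability assumption.

\begin{lemma}\label{lemSemifinite}
Let $p$ be a central projection of $\rM$.
\begin{enumerate}
\item\label{sf1} If $p\rM$ is semifinite then there is a self-adjoint operator $A$ affiliated with $p\cZ$ such that $\theta_s(A)=A-sp$ for all $s\in\RR$.
\item\label{sf2} If $p\rM$ is of type $\III$ and $z\in p\cZ$ is positive with $\sE(z)$ bounded then $z=0$.
\end{enumerate}
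\end{lemma}

\begin{proof}
Ad \eqref{sf1}. Let $k$ be the density of $\ph|_{p\rM}$ with respect to a faithful normal semifinite trace. Then $\sigma^\ph_t=\Ad(k^{\ii t})$ on $p\rM$, so $(k^{-\ii t}\lambda_t)_{t\in\RR}$ is a continuous unitary group in $p\cZ$. Its generator $A$ has the required property.

Ad \eqref{sf2}. Suppose that $z\neq0$. Then $\sE(z)$ is a non-zero positive central element of $p\rM$, so $p_0=1_{[\delta,\infty[}(\sE(z))$ is non-zero for some $\delta>0$. The elements
\[
F(s)=p_0\,\sE(z)^{-1}\int_{-\infty}^s\theta_u(z)\dd u\in p_0\cZ,\qquad s\in\RR
\]
form an increasing norm-continuous family with strong limits $0$ at $-\infty$ and $p_0$ at $+\infty$. Hence the projections $1_{[1/2,1]}(F(s))$ increase right-continuously from $0$ to $p_0$, and so they are the spectral projections $1_{]-\infty,s]}(A)$ of a self-adjoint operator $A$ affiliated with $p_0\cZ$. From $\theta_t(F(s))=F(s+t)$ we get $\theta_t(A)=A-tp_0$. Thus the continuous group $(p_0\ee^{-\ii tA}\lambda_t)_{t\in\RR}$ is fixed by $\theta$, i.e.~it lies in $p_0\rM$, and it implements $\sigma^\ph$ on $p_0\rM$. By \cite[Theorem VIII.3.14]{Takesaki2} the algebra $p_0\rM$ is semifinite, which is a contradiction.
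\end{proof}

\subsection{Infinite tensor products and tail boundaries}\label{sectTail}\hspace*{\fill}

Let $(\mu_n)_{n\in\NN}$ be a sequence of probability measures on $\RR$. A bounded sequence $(f_n)_{n\geq0}$ in $\Linf(\RR)$ is \emph{harmonic} if $f_{n-1}(t)=\int f_n(t+s)\dd\mu_n(s)$ for all $n\geq1$. With a suitable product the harmonic sequences form a commutative von Neumann algebra, and the action of $\RR$ on it by translations is the \emph{tail boundary flow} of $(\mu_n)_{n\in\NN}$. Its isomorphism class is unchanged if each $\mu_n$ is replaced by a translate. Moreover
\begin{itemize}
\item if $\ph_n$ is a faithful normal state on $\B(\sH_n)$ whose density has eigenvalues $(\kappa_{n,l})_l$, then the flow of weights of $\barbigotimes_n(\B(\sH_n),\ph_n)$ is the tail boundary flow of the measures $\sum_l\kappa_{n,l}\,\delta_{-\log\kappa_{n,l}}$ (\cite[Section 3]{CW}),\footnote{The direction of time depends on conventions. This is immaterial, as we will only compare two infinite tensor products with each other.}
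\item if $\sum_n\dTV(\mu_n,\mu_n')<+\infty$ then $(\mu_n)_{n\in\NN}$ and $(\mu'_n)_{n\in\NN}$ have isomorphic tail boundary flows (\cite[Lemma 2.5]{CW}, \cite[Lemma 3.1]{BV}).
\end{itemize}

\section{Irreducible representations and the flow of weights}\label{sectReps}

Throughout this section $\GG$ is an arbitrary compact quantum group, and the notation of Section \ref{sectFlow} refers to $\rM=\Linf(\GG)$ and $\ph=\bh$. For $\alpha\in\Irr\GG$ define positive normal functionals on $\cZ$ by
\[
m^\alpha_{i,j}(z)=\tfrac{\rho_{\alpha,j}}{d_\alpha}\,\omega\bigl(z\,(U^\alpha_{i,j})^*U^\alpha_{i,j}\bigr),\qquad z\in\cZ,\ i,j\in\{1,\dotsc,\dim\alpha\}.
\]
One may think of $m_{i,j}$ as the portion of the measure $\omega$ which is moved along the flow by the time $c_{i,j}$.

\begin{proposition}\label{propTransport}
Let $\alpha\in\Irr\GG$ and $z\in\cZ$. Then
\begin{enumerate}
\item\label{tr1} $\sum_im_{i,j}(z)=\tfrac{\rho_j}{d}\,\omega(z)$ for every $j$,
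\item\label{tr2} $\sum_jm_{i,j}\bigl(\theta_{c_{i,j}}(z)\bigr)=\tfrac{\rho_i^{-1}}{d}\,\omega(z)$ for every $i$,
\item\label{tr3} $m_{i,j}(\I)=\tfrac{\rho_i^{-1}}{d}\cdot\tfrac{\rho_j}{d}$ for all $i,j$,
\item\label{tr4} if $p$ is a central projection of $\Linf(\GG)$ and $f\in\cZ$ is a projection with $f\leq p$ then
\[
\sum_{i,j}m_{i,j}\bigl(f\,\theta_{c_{i,j}}(f)\bigr)\geq\bh(p)-2\omega(p-f).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Statement \eqref{tr1} follows from $\sum_iU_{i,j}^*U_{i,j}=\I$, and \eqref{tr3} from the last formula in \eqref{basic}.

Ad \eqref{tr2}. Write $u=U_{i,j}$ and $c=c_{i,j}$. For $y=x\lambda_t$, equations \eqref{basic} and \eqref{omega} give
\[
\omega(uyu^*)=\ee^{-\ii tc}\,\bh(uxu^*)\,\omega(\lambda_t)=\ee^{c}\ee^{-\ii tc}\,\bh(xu^*u)\,\omega(\lambda_t)=\ee^c\,\omega\bigl(\theta_c(y)u^*u\bigr),
\]
because $u^*u$ commutes with $\lambda_t$. By normality the outer terms agree for all $y\in\tM$. For $y=z$ this reads $m_{i,j}(\theta_{c_{i,j}}(z))=\tfrac{\rho_i^{-1}}{d}\omega(zU_{i,j}U_{i,j}^*)$, and it remains to use $\sum_jU_{i,j}U_{i,j}^*=\I$.

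Ad \eqref{tr4}. Since $p$ is fixed by $\theta$, we have $f\theta_c(f)\geq p-(p-f)-\theta_c(p-f)$ for all $c$. Apply $m_{i,j}$ with $c=c_{i,j}$ and sum, using \eqref{tr1} for the first two terms and \eqref{tr2} for the third.
\end{proof}

\begin{proposition}\label{propEscape}
Let $p$ be a central projection of $\Linf(\GG)$ such that $p\Linf(\GG)$ is of type $\III$. Then for every $R>0$
\[
\inf_{\alpha\in\Irr\GG}\ \sum_{i,j\,:\,|c^\alpha_{i,j}|\leq R}m^\alpha_{i,j}(p)=0.
\]
\end{proposition}

\begin{proof}
For a finite-dimensional unitary representation $U$ of $\GG$ consider the normal unital completely positive map
\[
\Phi_U\colon\tM\ni y\longmapsto\tfrac{1}{\Tr(\rho_U)}(\Tr\tens\mathrm{id})\bigl((\rho_U\tens\I)U^*(\I\tens y)U\bigr)\in\tM.
\]
It depends only on the class of $U$, and for $U=U^\alpha$ it equals $\Phi_\alpha(y)=\sum_{i,j}\tfrac{\rho_j}{d}U_{i,j}^*yU_{i,j}$. Since $\rho_{U\tens V}=\rho_U\tens\rho_V$ and $\rho_{U\oplus V}=\rho_U\oplus\rho_V$, the composition $\Phi_\beta\circ\Phi_\alpha=\Phi_{U^\alpha\tens U^\beta}$ is a convex combination of maps $\Phi_\gamma$ with $\gamma\in\Irr\GG$. Each $\Phi_\alpha$ commutes with $\theta_s$ and with $\Ad(\lambda_t)$. Furthermore, by \eqref{basic},
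\begin{equation}\label{stationary}
\bh\bigl(\Phi_\alpha(x)\bigr)=\sum_{i,j}\tfrac{\rho_i^{-1}}{d}\,\bh(U_{i,j}U_{i,j}^*x)=\bh(x),\qquad x\in\Linf(\GG).
\end{equation}

Put $g=1_{[-R,R+1]}$ and $y_0=p\,g(H)$, and let $\cC$ be the $\sigma$-weakly closed convex hull of the set $\{\Phi_\alpha(y_0)\mid\alpha\in\Irr\GG\}$. It is $\sigma$-weakly compact and invariant under every $\Phi_\beta$. We have $\sE(y_0)=(2R+1)p$ and $\Phi_\alpha(p)=p$. Hence each $y\in\cC$ commutes with all $\lambda_t$ and satisfies
\[
0\leq y\leq p,\qquad\sE(y)\leq(2R+1)p,
\]
since these conditions are convex and $\sigma$-weakly closed.

Let $\widehat{\bh}=\bh\circ\sE$, a faithful normal weight on $\tM$. The function $y\mapsto\widehat{\bh}(y^2)$ is finite and $\sigma$-weakly lower semicontinuous on $\cC$, so it attains its minimum at some $z\in\cC$. By the parallelogram law this $z$ is unique. For $\beta\in\Irr\GG$ the Kadison--Schwarz inequality and \eqref{stationary} yield
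\[
\widehat{\bh}\bigl(\Phi_\beta(z)^2\bigr)\leq\widehat{\bh}\bigl(\Phi_\beta(z^2)\bigr)=\bh\bigl(\Phi_\beta(\sE(z^2))\bigr)=\widehat{\bh}(z^2),
\]
so $\Phi_\beta(z)=z$. Therefore
\[
z^2+\sum_{i,j}\tfrac{\rho_{\beta,j}}{d_\beta}\bigl(zU^\beta_{i,j}-U^\beta_{i,j}z\bigr)^*\bigl(zU^\beta_{i,j}-U^\beta_{i,j}z\bigr)=\Phi_\beta(z^2).
\]
Applying $\widehat{\bh}$ we see that $z$ commutes with all $U^\beta_{i,j}$. As it also commutes with all $\lambda_t$, it belongs to $p\cZ$, and Lemma \ref{lemSemifinite}\eqref{sf2} shows that $z=0$.

Thus $0\in\cC$ and, since $\omega$ is normal, $\inf_\alpha\omega(\Phi_\alpha(y_0))=0$. Finally $g(H)U_{i,j}=U_{i,j}\,g(H+c_{i,j})$ by \eqref{basic}, so \eqref{omega} gives
\[
\omega\bigl(\Phi_\alpha(y_0)\bigr)=\sum_{i,j}m_{i,j}(p)\int_0^1g(s+c_{i,j})\dd s\geq\sum_{i,j\,:\,|c_{i,j}|\leq R}m_{i,j}(p).\qedhere
\]
\end{proof}

As a first application we find that the operators $\rho_\alpha$ determine the size of the semifinite part of $\Linf(\GG)$.

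\begin{corollary}\label{corSemifinite}
Let $p_{\mathrm{sf}}$ be the largest central projection such that $p_{\mathrm{sf}}\Linf(\GG)$ is semifinite. Then
\[
\bh(p_{\mathrm{sf}})=\lim_{R\to\infty}\ \inf_{\alpha\in\Irr\GG}\ \frac{1}{d_\alpha^2}\sum_{i,j\,:\,|c^\alpha_{i,j}|\leq R}\frac{\rho_{\alpha,j}}{\rho_{\alpha,i}}.
\]
In particular, $\Linf(\GG)$ is semifinite if and only if this limit is $1$, and of type $\III$ if and only if it is $0$.
\end{corollary}

\begin{proof}
By Proposition \ref{propTransport}\eqref{tr3} the expression under the infimum is $\sum_{|c_{i,j}|\leq R}m_{i,j}(\I)$. By Proposition \ref{propTransport}\eqref{tr1} it is at most $\bh(p_{\mathrm{sf}})+\sum_{|c_{i,j}|\leq R}m_{i,j}(\I-p_{\mathrm{sf}})$, so Proposition \ref{propEscape} bounds the infimum by $\bh(p_{\mathrm{sf}})$. Conversely, take $A$ from Lemma \ref{lemSemifinite}\eqref{sf1} and let $f_R=p_{\mathrm{sf}}1_{[-R/2,R/2]}(A)$. Then $f_R\theta_c(f_R)=0$ for $|c|>R$. By Proposition \ref{propTransport}\eqref{tr4} the infimum is at least $\bh(p_{\mathrm{sf}})-2\omega(p_{\mathrm{sf}}-f_R)$, which tends to $\bh(p_{\mathrm{sf}})$.
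\end{proof}

\section{Type \texorpdfstring{$\III$}{III} factors which are not \texorpdfstring{$\Linf(\GG)$}{L(G)}}\label{sectNot}

\subsection{The obstruction}\hspace*{\fill}

Let $\theta$ be a flow on a commutative von Neumann algebra and let $e$ be a projection in this algebra. For $0<r<r'$ we write
\[
e[r,r']=\bigvee_{r\leq|t|\leq r'}\theta_t(e).
\]
Note that $\theta_s(e[r,r'])\leq e[r-t_0,r'+t_0]$ whenever $|s|\leq t_0<r$.

\begin{definition}
The projection $e$ is \emph{sparse} if $e[r,2r]\to0$ strongly as $r\to\infty$. An ergodic flow is \emph{sparse} if it admits a non-zero sparse projection.
\end{definition}

Translation on $\RR$, which is the flow of weights of every semifinite factor, is sparse. A properly ergodic flow returns to $e$ at arbitrarily large times, but it can still be sparse if the orders of magnitude of these times vary enough from point to point.

\begin{theorem}\label{thmMain}
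Let $\GG$ be a compact quantum group, let $(\cZ,\theta)$ be the flow of weights of $\Linf(\GG)$ and let $e\in\cZ$ be a non-zero projection. Put $p=\bigvee_{t\in\RR}\theta_t(e)$, which is a central projection of $\Linf(\GG)$, and assume that $p\Linf(\GG)$ is of type $\III$. Then
\begin{enumerate}
\item\label{main1} for every $C>2$ we have $\limsup\limits_{r\to\infty}\omega\bigl(e[r,Cr]\bigr)\geq\tfrac18\bh(p)^2$, and in particular $e$ is not sparse,
\item\label{main2} if $\Linf(\GG)$ is a factor then $\limsup\limits_{r\to\infty}\psi\bigl(e[r,3r]\bigr)\geq\tfrac14$ for every normal state $\psi$ on $\cZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $C>2$ and put $\kappa=\limsup_{r\to\infty}\omega(e[r,Cr])$. We will prove that
\begin{equation}\label{mainIneq}
\bh(p)\leq\tfrac{1}{K+1}+2K\kappa,\qquad K=1,2,\dotsc.
\end{equation}

Fix $K$ and $\eps>0$. Choose $t_0>0$ such that $f=\bigvee_{|t|\leq t_0}\theta_t(e)$ satisfies $\omega(p-f)\leq\eps$. For large $r$ we have $f[r,2r]\leq e[r-t_0,2r+t_0]\leq e[r-t_0,C(r-t_0)]$, so there is $R>0$ with
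\begin{equation}\label{small}
\omega\bigl(f[r,2r]\bigr)\leq\kappa+\eps,\qquad r\geq R.
\end{equation}
By Proposition \ref{propEscape} we can fix $\alpha\in\Irr\GG$ such that
\begin{equation}\label{far}
\sum_{i,j\,:\,|c_{i,j}|\leq2R}m_{i,j}(p)\leq\eps.
\end{equation}
Put $g_{i,j}=f\theta_{c_{i,j}}(f)\leq p$. Proposition \ref{propTransport}\eqref{tr4} says that
\begin{equation}\label{lower}
\sum_{i,j}m_{i,j}(g_{i,j})\geq\bh(p)-2\eps.
\end{equation}

To estimate the same sum from above, write $c_{i,j}=b_j-a_i$ with $a_i=-\log\rho_i$ and $b_j=\log\rho_j$. Consider the probability measure $\pi=\sum_i\tfrac{\rho_i^{-1}}{d}\delta_{a_i}$ and its quantiles
\[
s_k=\min\bigl\{s\in\RR\,\big|\,\pi(\left]-\infty,s\right])\geq\tfrac{k}{K+1}\bigr\},\qquad k\in\{1,\dotsc,K\}.
\]
Every connected component of $\RR\setminus\{s_1,\dotsc,s_K\}$ has $\pi$-measure at most $\tfrac1{K+1}$. If $a_i$ and $b_j$ do not lie in a common component, then some $s_k$ belongs to the closed interval with these endpoints, and so $|c_{i,j}|=|a_i-s_k|+|b_j-s_k|$. The larger summand $r$ then satisfies $r\leq|c_{i,j}|\leq2r$. It follows that each pair $(i,j)$ belongs to at least one of the following $2K+2$ classes:
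\begin{itemize}
\item[(a)] $|c_{i,j}|\leq2R$,
\item[(b)] $a_i$ and $b_j$ lie in a common component of $\RR\setminus\{s_1,\dotsc,s_K\}$,
\item[(c$_k$)] the number $r_j=|b_j-s_k|$ satisfies $R\leq r_j\leq|c_{i,j}|\leq2r_j$,
\item[(d$_k$)] the number $r_i'=|a_i-s_k|$ satisfies $R\leq r_i'\leq|c_{i,j}|\leq2r_i'$.
\end{itemize}

The contribution of class (a) to the sum in \eqref{lower} is at most $\eps$ by \eqref{far}. By Proposition \ref{propTransport}\eqref{tr3} the contribution of class (b) is at most $\sum_j\tfrac{\rho_j}{d}\cdot\tfrac1{K+1}=\tfrac1{K+1}$.

In class (c$_k$) we have $g_{i,j}\leq\theta_{c_{i,j}}(f)\leq f[r_j,2r_j]$, and the last projection does not depend on $i$. By Proposition \ref{propTransport}\eqref{tr1} and \eqref{small} this class contributes at most
\[
\sum_{j\,:\,r_j\geq R}\ \sum_im_{i,j}\bigl(f[r_j,2r_j]\bigr)=\sum_{j\,:\,r_j\geq R}\tfrac{\rho_j}{d}\,\omega\bigl(f[r_j,2r_j]\bigr)\leq\kappa+\eps.
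\]
In class (d$_k$) we have $\theta_{-c_{i,j}}(f)\leq f[r_i',2r_i']$ and hence $g_{i,j}\leq f\leq\theta_{c_{i,j}}(f[r_i',2r_i'])$. By Proposition \ref{propTransport}\eqref{tr2} and \eqref{small} this class contributes at most
\[
\sum_{i\,:\,r'_i\geq R}\ \sum_jm_{i,j}\Bigl(\theta_{c_{i,j}}\bigl(f[r'_i,2r'_i]\bigr)\Bigr)=\sum_{i\,:\,r'_i\geq R}\tfrac{\rho_i^{-1}}{d}\,\omega\bigl(f[r'_i,2r'_i]\bigr)\leq\kappa+\eps.
\]
Altogether $\bh(p)-2\eps\leq\eps+\tfrac1{K+1}+2K(\kappa+\eps)$, and letting $\eps\to0$ we obtain \eqref{mainIneq}.

Ad \eqref{main1}. Take $K=\lceil2/\bh(p)\rceil-1$. Then $\tfrac1{K+1}\leq\tfrac12\bh(p)$ and $1\leq K\leq2/\bh(p)$, so \eqref{mainIneq} gives $\kappa\geq\tfrac18\bh(p)^2>0$. Since $e[r,3r]\leq e[r,2r]+e[2r,4r]$, the projection $e$ is not sparse.

Ad \eqref{main2}. Now $p=\I$, and \eqref{mainIneq} with $K=1$ and $C=\tfrac52$ gives $\limsup_r\omega(e[r,\tfrac52r])\geq\tfrac14$. For $\chi\in\cZ_*$ and $t>0$ let $\chi_t=\tfrac1{2t}\int_{-t}^t\chi\circ\theta_s\dd s$. The flow is ergodic, so by the Hahn--Banach theorem $\omega|_\cZ-\psi$ lies in the closed span of the functionals $\chi-\chi\circ\theta_s$. Hence, given $\eps>0$, there is $t$ with $\|\omega_t-\psi_t\|\leq\eps$ on $\cZ$. For $r>2t$ we get
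\[
\omega\bigl(e[r,\tfrac52r]\bigr)\leq\omega_t\bigl(e[r-t,\tfrac52r+t]\bigr)\leq\psi_t\bigl(e[r-t,\tfrac52r+t]\bigr)+\eps\leq\psi\bigl(e[r-2t,\tfrac52r+2t]\bigr)+\eps.
\]
As $\tfrac52r+2t\leq3(r-2t)$ for large $r$, the assertion follows.
\end{proof}

\begin{corollary}\label{corNot}
Let $\rN$ be a factor of type $\III$ whose flow of weights is sparse. Then $\rN$ is not isomorphic to a direct summand of $\Linf(\GG)$ for any compact quantum group $\GG$. The same holds for $\rN\vtens\rP$ with any non-zero semifinite von Neumann algebra $\rP$.
\end{corollary}

\begin{proof}
The algebra $\rN\vtens\rP$ is of type $\III$. If $e$ is a non-zero sparse projection for the flow of weights of $\rN$ then $e\tens\I$ is one for the flow of weights of $\rN\vtens\rP$. Now apply Theorem \ref{thmMain}\eqref{main1}.
\end{proof}

\subsection{Type \texorpdfstring{$\III_0$}{III0} factors with sparse flow of weights}\hspace*{\fill}

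We can now answer the question of Krajczok and So{\l}tan.

\begin{theorem}\label{thmBrown}
For every countable subgroup $\Lambda\subset\RR$ there is an injective factor $\rN_\Lambda$ of type $\III_0$ with separable predual such that
\begin{enumerate}
\item $T(\rN_\Lambda)=\Lambda$,
\item $\rN_\Lambda$ is not isomorphic to $\Linf(\GG)$, nor to a direct summand of $\Linf(\GG)$, for any compact quantum group $\GG$.
\end{enumerate}
In particular, a continuum of pairwise non-isomorphic injective factors of type $\III_0$ do not arise from compact quantum groups.
\end{theorem}

\begin{proof}
Let $W$ be the space of continuous paths $w\colon\RR\to\RR^2$ and let $\PP_x$ be the law of two-sided Brownian motion with $w(0)=x$. The $\sigma$-finite measure $\int_{\RR^2}\PP_x\dd x$ is invariant under the shifts of time, so we obtain a flow on $\Linf(W)$.

Let $e$ be the characteristic function of $\{w\in W\mid|w(0)|\leq1\}$. Then $e[r,2r]$ is dominated by the characteristic function of the set $W_r$ of paths which meet the closed unit disc at some time $t$ with $r\leq|t|\leq2r$. By translation and Brownian scaling
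\[
\PP_x(W_r)\leq2\,\PP_0\Bigl(\min_{1\leq t\leq2}|w(t)|\leq\tfrac{1+|x|}{\sqrt r}\Bigr)\xrightarrow[r\to\infty]{}2\,\PP_0\bigl(0\in w([1,2])\bigr)=0,
\]
because planar Brownian motion almost surely avoids a given point at positive times. Integrating against a strictly positive probability density in $x$ we find that $e$ is sparse.

For $t>0$ the shift by $t$ is the two-sided shift of the Markov chain whose states are the consecutive pieces of the path of duration $t$. The planar Gaussian random walk $(w(nt))_{n\in\NN}$ almost surely visits each set of positive Lebesgue measure infinitely often, so this chain is Harris recurrent. The two-sided shift of a Harris recurrent chain is ergodic for its $\sigma$-finite stationary measure (\cite{HR}). Thus the shift by every $t>0$ is ergodic, which means that the flow on $W$ is ergodic and has no non-zero eigenvalue. It is then properly ergodic, since a non-trivial flow concentrated on one orbit has non-zero eigenvalues.

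Now give $\Lambda$ the discrete topology, let $s\in\RR$ act on the compact group $\widehat\Lambda$ as translation by the character $\gamma\mapsto\ee^{\ii s\gamma}$, and consider the diagonal flow on $W\times\widehat\Lambda$. If $z$ is a bounded eigenfunction with eigenvalue $t$, then its Fourier coefficient at $\gamma\in\Lambda$ in the second variable is either zero or an eigenfunction on $W$ with eigenvalue $t-\gamma$. Hence $t\in\Lambda$ and $z$ is a multiple of the corresponding character of $\widehat\Lambda$. So the diagonal flow is ergodic and its group of eigenvalues is $\Lambda$. It is properly ergodic because it has the flow on $W$ as a quotient, and $e\tens\I$ is a sparse projection for it. Let $\rN_\Lambda$ be the injective factor with this flow of weights. The theorem follows from the facts recalled in Section \ref{sectFlow} and Corollary \ref{corNot}.
\end{proof}

Our second family shows that counterexamples exist with any prescribed orbit structure of the flow. Recall that for an invertible non-singular transformation $S$ of $(X,\mu)$ and a measurable function $\phi\colon X\to\left[1,\infty\right[$, the \emph{flow built over $S$ under $\phi$} acts on $\{(x,u)\mid0\leq u<\phi(x)\}$ by increasing $u$ at unit speed, with $(x,\phi(x))$ identified with $(Sx,0)$. It is properly ergodic when $S$ is ergodic and $\mu$ has no atoms.

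\begin{theorem}\label{thmSpecial}
Let $S$ be an ergodic invertible non-singular transformation of a non-atomic standard probability space $(X,\mu)$. Then there is a function $\phi$ such that the flow built over $S$ under $\phi$ is sparse. Consequently the injective factor of type $\III_0$ with this flow of weights is not a direct summand of any $\Linf(\GG)$.
\end{theorem}

\begin{proof}
Choose an essentially unbounded measurable function $g\colon X\to\left[0,\infty\right[$ whose distribution has no atoms. The transformation $S$ is conservative and ergodic, so for every $k\geq1$ there are $N_k\geq1$ and a set $X_k$ with $\mu(X_k)\geq1-\tfrac1k$ such that for $x\in X_k$ the inequality $g(S^lx)\geq k+2$ holds for some $0\leq l<N_k$ and for some $-N_k\leq l<0$. The distributions of the functions $g\circ S^l$ have no atoms, so there is $\delta_k\in\left]0,1\right]$ with
\begin{equation}\label{noAtoms}
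\sum_{|l|\leq N_k}\mu\bigl\{x\,\big|\,|g(S^lx)-v|\leq\delta_k\bigr\}\leq\tfrac1k,\qquad v\in\RR.
\end{equation}
Let $\Psi\colon\left[0,\infty\right[\to\left[1,\infty\right[$ be an increasing homeomorphism such that $\log\Psi$ is piecewise linear, with slope at least $\delta_k^{-1}\log(6N_k)$ on $\left[k-1,\infty\right[$ for every $k\geq1$. Put $\phi=\Psi\circ g$ and
\[
\phi_n=\sum_{0\leq l<n}\phi\circ S^l\quad(n\geq0),\qquad\phi_n=-\sum_{n\leq l<0}\phi\circ S^l\quad(n<0).
\]

We claim that the measure of $D_r=\{x\mid r\leq|\phi_n(x)|\leq5r\text{ for some }n\in\ZZ\}$ tends to $0$ as $r\to\infty$. Write $r=\Psi(v)$ with $k\leq v<k+1$ and $k\geq1$. By the choice of $\Psi$ we have $\Psi(v+\delta_k)>5r$ and $\Psi(v-\delta_k)<r/N_k$. Let $x\in X_k$ and $r\leq|\phi_n(x)|\leq5r$. Every term $\phi(S^lx)$ of this sum is at most $5r$, so that $g(S^lx)<v+\delta_k<k+2$. As $x\in X_k$, this forces $|n|\leq N_k$. The largest term is therefore at least $r/N_k$, and for this term $g(S^lx)>v-\delta_k$. Now \eqref{noAtoms} gives $\mu(D_r)\leq\tfrac2k$, which proves the claim.

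Let $e$ be the characteristic function of $X\times\left[0,1\right[$. A point $(x,u)$ is in this set at time $t$ exactly when $0\leq u+t-\phi_n(x)<1$ for some $n$. If moreover $r\leq|t|\leq2r$ and $u+1\leq\tfrac r2$, then $x\in D_{r/2}$. Thus $e[r,2r]$ is supported in the set where $x\in D_{r/2}$ or $u+1>\tfrac r2$. The size of this set with respect to the finite measure $\ee^{-u}\dd\mu(x)\dd u$ tends to $0$, so $e$ is sparse. The last assertion follows from Corollary \ref{corNot}.
\end{proof}

\section{\texorpdfstring{$\ITPFI_2$}{ITPFI2} factors as \texorpdfstring{$\Linf(\GG)$}{L(G)}}\label{sectYes}

Let $\ph_a$ ($a\geq0$) and $\psi_a$ ($a>0$) be the states on $M_2(\CC)$ and on $\B(\ell^2(\ZZ_+))$ with densities
\[
(1+\ee^{-a})^{-1}\diag(1,\ee^{-a})\quad\text{and}\quad(1-\ee^{-a})\diag(1,\ee^{-a},\ee^{-2a},\dotsc)
\]
respectively. Pure states contribute only a type $\mathrm{I}$ tensor factor to an infinite tensor product, so every $\ITPFI_2$ factor of type $\III$ has the form $\barbigotimes_n(M_2(\CC),\ph_{a_n})$.

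\subsection{The building blocks}\hspace*{\fill}

Let $q\in\left]-1,1\right[\setminus\{0\}$ and let $\nu\in\RR$ satisfy $\nu\log|q|\notin\pi\QQ$. We call such a pair $(\nu,q)$ \emph{admissible}. The quantum group $\HH_{\nu,q}$ of \cite[Section 4.2]{KW} is the bicrossed product of $\SU_q(2)$ by $\QQ$, where $\gamma\in\QQ$ acts by the scaling automorphism $\tau_{\nu\gamma}$. We need the following facts from \cite[Section 4]{KW} and \cite[Sections 4.1 and 5.1]{KS}:
\begin{itemize}
\item $\Linf(\SU_q(2))\cong\B(\ell^2(\ZZ_+))\vtens\Linf(\TT)$ in such a way that the Haar measure is the product of $\psi_{-2\log|q|}$ and the normalized Lebesgue measure, while $\tau_t$ acts only on $\Linf(\TT)$, as the rotation by $|q|^{2\ii t}$,
\item $\Linf(\HH_{\nu,q})=\QQ\ltimes\Linf(\SU_q(2))$ and its Haar measure is that of $\SU_q(2)$ composed with the canonical conditional expectation,
\item $\HH_{\nu,q}$ is coamenable and its one-dimensional representations form the group $\QQ$.
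\end{itemize}
By admissibility $\QQ$ acts freely and ergodically on $\TT$, so $\QQ\ltimes\Linf(\TT)\cong\cR$. Therefore $\Linf(\HH_{\nu,q})\cong\B(\ell^2(\ZZ_+))\vtens\cR$, the Haar measure being the product of $\psi_{-2\log|q|}$ and the trace. The von Neumann algebra of an infinite product of compact quantum groups is the tensor product with respect to the Haar measures (\cite[Section 3]{KS}). Hence for any sequence of admissible pairs
\begin{equation}\label{product}
\Linf\biggl(\prod_{n=1}^\infty\HH_{\nu_n,q_n}\biggr)\cong\cR\vtens\barbigotimes_{n=1}^\infty\bigl(\B(\ell^2(\ZZ_+)),\psi_{-2\log|q_n|}\bigr).
\end{equation}

\subsection{The factors obtained from infinite products}\hspace*{\fill}

\begin{theorem}\label{thmITPFI}
For a factor $\rN$ of type $\III$ the following are equivalent:
\begin{enumerate}
\item\label{it1} $\rN$ is an $\ITPFI_2$ factor,
\item\label{it2} $\rN\cong\Linf\bigl(\prod_{n=1}^\infty\HH_{\nu_n,q_n}\bigr)$ for some sequence of admissible pairs $(\nu_n,q_n)$.
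\end{enumerate}
If these conditions hold then $\rN\cong\Linf(\GG)$ for a continuum of pairwise non-isomorphic coamenable second countable compact quantum groups $\GG$.
\end{theorem}

The proof uses a normal form of the kind found in \cite{GS,BV}. We make no claim of novelty for it, but include an argument giving the precise statement we need.

\begin{lemma}\label{lemNormal}
Let $\rN$ be an $\ITPFI_2$ factor of type $\III_0$. There are a finite factor $\rP$, integers $L_k\geq0$ and numbers $b_k\in[k,k+1]$ such that
\[
\rN\cong\rP\vtens\barbigotimes_{k=1}^\infty\bigl(M_2(\CC),\ph_{b_k}\bigr)^{\tens L_k}.
\]
\end{lemma}

\begin{proof}
Write $\rN=\barbigotimes_n(M_2(\CC),\ph_{a_n})$ and $J_k=\{n\mid k\leq a_n<k+1\}$ for $k\geq0$. The flow of weights of $\rN$ has no non-zero period, and it is the tail boundary flow of the measures $\mu_n=(1+\ee^{-a_n})^{-1}(\delta_0+\ee^{-a_n}\delta_{a_n})$. For $n\in J_k$ both coefficients are at least $\tfrac12\ee^{-k-1}$. By Lemma \ref{lemPeriod} we have $\sum_{n\in J_k}a_n^2<+\infty$ for each $k$. In particular, $L_k=|J_k|$ is finite for $k\geq1$.

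Put $b_0=0$. For $k\geq1$ let $b_k$ be a median of the numbers $a_n$ with $n\in J_k$ (and $b_k=k$ if $J_k$ is empty). Pair the smallest of these numbers with the largest, the second smallest with the second largest, and so on. A number left unpaired equals $b_k$, and for each pair $\{n,n'\}$
\[
(a_n-b_k)^2+(a_{n'}-b_k)^2\leq(a_n-a_{n'})^2\leq1.
\]
Grouping the tensor factors accordingly, we see that the flow is unchanged if $\mu_n$ and $\mu_{n'}$ are replaced by $\mu_n*\mu_{n'}$ for all pairs. This convolution has atoms of mass at least $\tfrac14\ee^{-k-1}$ at $a_n$ and at $a_{n'}$. Applying Lemma \ref{lemPeriod} to the set of all pairs with $a_n\neq a_{n'}$, and adding the term $k=0$, we obtain
\begin{equation}\label{variance}
\sum_{k=0}^\infty\ee^{-k}\sum_{n\in J_k}(a_n-b_k)^2<+\infty.
\end{equation}

The state $\ph_a$ is given by the unit vector $\xi_a=\cos\vartheta_a\;e_0\tens e_0+\sin\vartheta_a\;e_1\tens e_1\in\CC^2\tens\CC^2$, where $\vartheta_a=\arctan(\ee^{-a/2})$. For $a,b\geq k$ we have $|\vartheta_a-\vartheta_b|\leq\ee^{-k/2}|a-b|$, and so $0\leq1-\langle\xi_a|\xi_b\rangle\leq\ee^{-k}(a-b)^2$. Sequences of unit vectors $(\xi_n)$ and $(\xi_n')$ with $\sum_n|1-\langle\xi_n|\xi'_n\rangle|<+\infty$ define the same infinite tensor product of Hilbert spaces (\cite{vN}), and hence the same factor. By \eqref{variance} we may therefore replace $a_n$ by $b_k$ for all $k$ and $n\in J_k$. The indices in $J_0$ then carry tracial states and produce the finite factor $\rP$.
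\end{proof}

\begin{proof}[Proof of Theorem \ref{thmITPFI}]
\eqref{it2}$\Rightarrow$\eqref{it1}. Binary expansion of integers identifies $\ell^2(\ZZ_+)$ with the infinite tensor product of copies of $(\CC^2,e_0)$. In view of the identity $(1-x)^{-1}=\prod_{k\geq0}(1+x^{2^k})$, it gives a state preserving isomorphism $(\B(\ell^2(\ZZ_+)),\psi_a)\cong\barbigotimes_{k\geq0}(M_2(\CC),\ph_{2^ka})$. As $\cR$ is the infinite tensor power of $(M_2(\CC),\ph_0)$, the factor \eqref{product} is $\ITPFI_2$.

\eqref{it1}$\Rightarrow$\eqref{it2}. The factor $\rN$ is injective with separable predual. If it is of type $\III_\lambda$ with $\lambda>0$, the claim is contained in \cite[Corollary 4.4]{KS}. So let $\rN$ be of type $\III_0$, take $L_k$ and $b_k$ from Lemma \ref{lemNormal}, and put
\[
x_k=\ee^{-b_k},\qquad L_k'=\Bigl\lceil L_k\tfrac{1-x_k}{1+x_k}\Bigr\rceil,\qquad k\geq1.
\]
Infinitely many $L_k'$ are non-zero because $\rN$ is of type $\III$. Let $(q_n)_{n\in\NN}$ be the sequence obtained by listing $\sqrt{x_k}$ exactly $L_k'$ times for $k=1,2,\dotsc$, choose $\nu_n$ making the pairs admissible, and let $\GG=\prod_n\HH_{\nu_n,q_n}$.

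We use the distributions $\beta^\pm_{L,x}$ of Lemma \ref{lemPoisson}. By Section \ref{sectTail} the flow of weights of $\rN$ is the tail boundary flow of the images of $\beta^-_{L_k,x_k}$ under multiplication by $b_k$. By \eqref{product} the flow of weights of $\Linf(\GG)$ is obtained in the same way from $\beta^+_{L'_k,x_k}$. Lemma \ref{lemPoisson} gives
\[
\sum_{k=1}^\infty\dTV\bigl(\beta^-_{L_k,x_k},\beta^+_{L'_k,x_k}\bigr)\leq5\sum_{k=1}^\infty\ee^{-k}<+\infty,
\]
so the two flows are isomorphic. Both factors are injective with separable predual and the flow is properly ergodic. Hence $\Linf(\GG)\cong\rN$.

It remains to prove the last assertion. Let $\GG$ be a product as in \eqref{it2}. For a non-empty set $\Pi$ of primes let $\Gamma_\Pi$ be the wreath product $\bigl(\bigoplus_{l\in\Pi}\ZZ/l\ZZ\bigr)\wr\ZZ$. This is a countable amenable i.c.c.~group whose abelianization determines $\Pi$. The compact quantum group $\GG\times\widehat{\Gamma_\Pi}$ is second countable, and it is coamenable as a product of coamenable quantum groups. Its von Neumann algebra is $\rN\vtens\cR$, which is isomorphic to $\rN$ by \eqref{product}. Its one-dimensional representations form the group $\bigl(\bigoplus_n\QQ\bigr)\times\Gamma_\Pi$, and the quotient of this group by its center is $\Gamma_\Pi$. So different sets $\Pi$ give non-isomorphic quantum groups.
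\end{proof}

Giordano and Skandalis proved in \cite{GS} that infinite tensor products of matrix algebras of bounded size are $\ITPFI_2$. By \cite[Theorem C]{BV}, so is every injective factor whose flow of weights is the translation flow on $\widehat\Lambda$ for a countable subgroup $\Lambda\subset\RR$. Theorem \ref{thmITPFI} applies to all type $\III$ factors in these two classes. For dense $\Lambda$ the flow on $\widehat\Lambda$ is properly ergodic with group of eigenvalues $\Lambda$, so together with Theorem \ref{thmBrown} we obtain

\begin{corollary}
For every countable dense subgroup $\Lambda\subset\RR$ there are two injective factors with separable predual and with invariants $S=\{0,1\}$ and $T=\Lambda$, of which one is isomorphic to $\Linf(\GG)$ for a continuum of compact quantum groups $\GG$ and the other for none.
\end{corollary}

A gap remains between the necessary condition of Theorem \ref{thmMain} and the sufficient condition of Theorem \ref{thmITPFI}. For instance, by the ergodic theorem every ergodic flow preserving a probability measure satisfies the former. We have not been able to settle the following.

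\begin{questions}
\noindent
\begin{enumerate}
\item If $\Linf(\GG)$ is an injective factor of type $\III$ with separable predual, must it be $\ITPFI_2$?
\item Can a non-trivial mixing probability measure preserving flow be the flow of weights of some $\Linf(\GG)$?
\end{enumerate}
\end{questions}

\section{Appendix: two probabilistic lemmas}\label{sectApp}

The first lemma is a version of classical results of Orey and Mineka (\cite{Orey,Mineka}), and the coupling in its proof is Mineka's.

\begin{lemma}\label{lemPeriod}
Let $(\mu_n)_{n\in\NN}$ be probability measures on $\RR$, let $I\subset\NN$ and $C>0$. Assume that for $n\in I$ the measure $\mu_n$ has two atoms, each of mass at least $w_n$, at distance $\ell_n\in\left]0,C\right]$. If $\sum_{n\in I}w_n\ell_n^2=+\infty$ then some $\ell>0$ acts trivially in the tail boundary flow of $(\mu_n)_{n\in\NN}$.
\end{lemma}

\begin{proof}
We distinguish two cases.
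\begin{itemize}
\item[a)] $\sum_{\ell_n<\eta}w_n\ell_n^2=+\infty$ for every $\eta>0$. Then we put $\ell=1$.
\item[b)] Otherwise $\sum_{\ell_n\geq\eta_0}w_n=+\infty$ for some $\eta_0>0$. By compactness there is $\ell\in[\eta_0,C]$ such that $\sum_{|\ell_n-\ell|<\eta}w_n=+\infty$ for every $\eta>0$.
\end{itemize}
We must show that every harmonic sequence $(f_n)$ is $\ell$-periodic. Convolving with a smooth approximate identity and rescaling, we may assume that all $f_n$ are $1$-Lipschitz and bounded by $1$.

Fix $n_0\geq0$, $t\in\RR$ and $\eta>0$. For a set $I'\subset I$ to be specified, take independent pairs $(Y_n,Y_n')_{n>n_0}$ with both marginals $\mu_n$ as follows. If $n\notin I'$ then $Y_n=Y_n'$. If $n\in I'$ then the pair consists of the two given atoms, in each of the two orders with probability $w_n$, and otherwise $Y_n=Y_n'$. Put $D_n=\sum_{n_0<k\leq n}(Y_k-Y_k')$. Both $f_n\bigl(t+\sum_{n_0<k\leq n}Y_k\bigr)$ and $f_n\bigl(t+\ell+\sum_{n_0<k\leq n}Y'_k\bigr)$ are bounded martingales, so for any almost surely finite stopping time $\sT$
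\begin{equation}\label{stopping}
\bigl|f_{n_0}(t)-f_{n_0}(t+\ell)\bigr|\leq\EE\min\bigl\{2,|D_\sT-\ell|\bigr\}.
\end{equation}

In case a) let $I'=\{n\in I\mid\ell_n<\eta\}$. The increments of $(D_n)$ are independent, symmetric, bounded by $\eta$, and have infinite total variance, so $\sup_nD_n=+\infty$ almost surely. If $\sT$ is the first time when $D_n\geq1$, the right-hand side of \eqref{stopping} is at most $\eta$.

In case b) choose $K$ such that the simple random walk on $\ZZ$ started at $0$ reaches $1$ within $K$ steps with probability at least $1-\eta$, and let $I'=\{n\in I\mid|\ell_n-\ell|<\eta/K\}$. By the Borel--Cantelli lemma $(D_n)$ has infinitely many non-zero increments, and their signs are independent and uniformly distributed. Let $\sT$ be the first time when these signs add up to $1$ or $K$ of them have occurred. Then $|D_\sT-\ell|\leq\eta$ with probability at least $1-\eta$, so the right-hand side of \eqref{stopping} is at most $3\eta$. As $\eta$ is arbitrary, the lemma follows.
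\end{proof}

The second lemma combines the well-known Poisson approximations of the binomial and negative binomial distributions, which we derive by the Stein--Chen method.

\begin{lemma}\label{lemPoisson}
For $x\in\left]0,\tfrac12\right]$ and $L\in\ZZ_+$ let $\beta^-_{L,x}$ and $\beta^+_{L,x}$ be the $L$-th convolution powers of $(1+x)^{-1}(\delta_0+x\delta_1)$ and $(1-x)\sum_{l\geq0}x^l\delta_l$ respectively. If $L'=\bigl\lceil L\tfrac{1-x}{1+x}\bigr\rceil$ then $\dTV(\beta^-_{L,x},\beta^+_{L',x})\leq5x$.
\end{lemma}

\begin{proof}
We may assume that $L\geq1$. Let $\Po_m$ be the Poisson distribution with mean $m>0$. By \cite[Lemma 1.1.1]{BHJ}, for every $B\subset\ZZ_+$ there is a bounded function $g$ on $\ZZ_+$ such that
\[
mg(l+1)-lg(l)=1_B(l)-\Po_m(B)\quad(l\geq0),\qquad|g(l+1)-g(l)|\leq\tfrac1m\quad(l\geq1).
\]
Let $Y$ have distribution $\beta^\pm_{n,x}$ with $n\geq1$, and take $m=\EE Y=\tfrac{nx}{1\mp x}$. We have $(l+1)\PP(Y=l+1)=x(n\pm l)\PP(Y=l)$, so $\EE\bigl(Yg(Y)\bigr)=x\,\EE\bigl((n\pm Y)g(Y+1)\bigr)$. Rearranging gives
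\[
\bigl|\PP(Y\in B)-\Po_m(B)\bigr|=\bigl|\EE\bigl(mg(Y+1)-Yg(Y)\bigr)\bigr|=\tfrac{x}{1\mp x}\bigl|\EE\bigl(Y(g(Y+1)-g(Y))\bigr)\bigr|\leq\tfrac{x}{1\mp x}.
\]
Thus $\beta^-_{L,x}$ and $\beta^+_{L',x}$ are within $x$ and $2x$ of the Poisson distributions with means $m_1=\tfrac{Lx}{1+x}$ and $m_2=\tfrac{L'x}{1-x}$ respectively. Finally $0\leq m_2-m_1\leq\tfrac{x}{1-x}\leq2x$, and $\dTV(\Po_{m_1},\Po_{m_2})\leq m_2-m_1$ because $\Po_{m_2}=\Po_{m_1}*\Po_{m_2-m_1}$.
\end{proof}

\end{document}
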